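\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array}
\usepackage{microtype}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pclass}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\DeltaTwo}{\Delta_2^{\Pclass}}
\newcommand{\ThetaTwo}{\Theta_2^{\Pclass}}
\newcommand{\PNP}[1]{\Pclass^{\NP}[#1]}
\newcommand{\SharpP}{\#\Pclass}
\newcommand{\SharpOptP}{\#\!\cdot\!\mathrm{OptP}}
\newcommand{\SomeP}{\textnormal{\textsc{Some-Member}}\xspace}
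\newcommand{\AllP}{\textnormal{\textsc{All-Member}}\xspace}
\newcommand{\UniqueP}{\textnormal{\textsc{Unique-Committee}}\xspace}
\newcommand{\UClique}{\textnormal{\textsc{Unique-Maximum-Clique}}\xspace}
\newcommand{\CountP}{\#\mathrm{Optimal}}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\const}{\mathrm{const}}
\newcommand{\bits}[1]{\{0,1\}^{#1}}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{The Complexity of Optimal Committees\\ for Every Thiele Rule and Every Ballot Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Thiele rule elects the committees that maximize total voter utility, with marginal utilities given by a fixed sequence of weights. For Proportional Approval Voting (PAV), Ai showed that it is $\DeltaTwo$-complete to decide whether a candidate is in some, or in every, optimal committee. We classify both problems for every Thiele rule with efficiently computable rational weights and every bound on ballot size. Unless the usable weights are all equal, the problems are complete for polynomial time with $\rho(n^{O(1)})$ adaptive NP queries, where $\rho$ is the logarithm of the number of values taken by small integer combinations of these weights. For nonincreasing weights, hardness holds with three supporters per candidate, whereas two supporters give polynomial time. Thus, with three supporters, PAV is $\ThetaTwo$-complete for ballot sizes from $2$ to $O(\log n)$, complete for $O(\log^j n)$ queries for ballot size $\log^j n$, and $\DeltaTwo$-complete for ballot size $n^\varepsilon$. Uniqueness of the optimum is complete for the same class under randomized and under nonuniform reductions, and under deterministic reductions in the last case. We also give count-preserving reductions to the number of optimal committees.
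\end{abstract}

\section{Introduction}

In an approval-based committee election, each voter names a set of acceptable candidates and $k$ candidates must be elected~\cite{LS23}. A Thiele rule fixes weights $w_1,w_2,\ldots$, credits $w_1+\cdots+w_r$ points for a voter with $r$ elected representatives, and maximizes the total. The family contains Approval Voting ($w_j=1$), the Chamberlin--Courant rule ($w_1=1$ and $w_j=0$ afterwards), and Proportional Approval Voting (PAV, $w_j=1/j$).

Several committees may tie, so it is natural to ask whether a candidate is in some winning committee, whether it is in all of them, whether there is only one, and how many there are. Ai~\cite{Ai26} recently proved that for PAV the three decision problems are $\DeltaTwo$-complete, and that the counting problem is $\SharpOptP$-complete under metric reductions. That proof uses the arithmetic of harmonic numbers, long ballots, and candidates with many supporters. The paper closes by asking which restrictions on the profile make the problems easier, and in particular what happens when ballots are short. For Chamberlin--Courant, by contrast, candidate membership is only $\ThetaTwo$-complete~\cite{SDM20}. The following example shows that this difference is not explained by how fast the weights decrease.

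\begin{example}\label{ex:dyadic}
Interpolate the PAV weights linearly between powers of two:
\[
 w_j=2^{-i-1}\bigl(3-j2^{-i}\bigr)\quad(2^i\le j\le2^{i+1}),
 \qquad
 w=\bigl(1,\tfrac12,\tfrac38,\tfrac14,\tfrac7{32},\tfrac3{16},\tfrac5{32},\tfrac18,\ldots\bigr).
\]
These weights decrease strictly and satisfy $1/j\le w_j\le9/(8j)$. However, the first $d$ of them have a common denominator of at most $2d^2$. Only polynomially many scores can occur, and logarithmically many NP queries find the best one.
\end{example}

We show that the number of possible scores is the only thing that matters. Its logarithm is both a sufficient number of NP queries and a number of queries that elections can simulate.

\subsection{Our Results}

Fix a weight sequence $w$ and a bound $b(N)$ on the ballot size in elections with $N$ voters and candidates in total. Every score is a combination of $w_1,\ldots,w_{b(N)}$ with integer coefficients in $[-N,N]$. Let $\rho(N)$ be the binary logarithm of the number of values of such combinations. Let $\PNP{\rho}$ be polynomial time with $\rho(|x|^{O(1)})$ adaptive NP queries on input $x$.

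Our main result, Theorem~\ref{thm:membership}, says that both membership problems are $\PNP{\rho}$-complete unless all usable weights are equal. No regularity is assumed of $w$ or $\rho$, and no constant factor is lost in the number of queries. If $w$ is nonincreasing, hardness holds when every candidate has exactly three supporters. This is optimal, since two supporters give polynomial time. Some special cases follow; all of them hold with three supporters.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Rule & Ballot size & Membership is complete for\\
\midrule
PAV & from $2$ to $O(\log N)$ & $\ThetaTwo$\\
PAV & $\lceil\log^jN\rceil$ & $\Pclass^{\NP[O(\log^j n)]}$\\
PAV, $w_j=1/(2j-1)$, geometric weights & at least $N^\varepsilon$ & $\DeltaTwo$\\
Chamberlin--Courant, Example~\ref{ex:dyadic} & at least $2$ & $\ThetaTwo$\\
any nonincreasing $w$ with $w_b<w_1$ & constant $b$ & $\ThetaTwo$\\
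\bottomrule
\end{tabular}
\end{table}

Uniqueness lies in $\PNP{\rho}$ and is hard for it under randomized reductions with exponentially small one-sided error, and hence under nonuniform reductions (Theorem~\ref{thm:unique}). For the rules in the third row, the reduction is deterministic. We do not obtain a deterministic reduction in all cases. For bounded ballots, we prove that one exists exactly when uniqueness of a maximum clique is $\ThetaTwo$-complete, which is a long-standing question.

For counting, let $f$ count the optimal solutions of a problem with a $\rho(|x|^{O(1)})$-bit objective. We construct an election with exactly $\max\{f(x),1\}$ optimal committees (Theorem~\ref{thm:count}). The construction is deterministic for all rows of the table and randomized in general.

The proofs have three ingredients. For the upper bound, lattice duality shows that every numerical scale at which no score differences occur has a short certificate, which lets binary search skip that scale. For the lower bound, elementary counting gives a sequence of at least $\rho$ combinations of weights, each at least twice the preceding one. We need not find this sequence, because the committee can guess it. Finally, a construction on cubic graphs turns any circuit with such an objective into an election and preserves the optimal solutions one for one.

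\subsection{Related Work}

The closest work is Ai's~\cite{Ai26}. We follow its plan of compiling a Boolean computation into an election. We also reuse three of its devices: forced candidates that expose a single weight $w_q$, modular arithmetic to produce small differences for PAV, and one free bit to pass from membership to uniqueness. Earlier, Yang~\cite{Yang23} proved $\coNP$-hardness of membership in all optimal committees, even for ballots of size two. Janeczko and Faliszewski~\cite{JF23} proved $\coNP$-hardness of uniqueness and $\SharpP$-hardness of counting. Sonar, Dey, and Misra~\cite{SDM20} proved the $\ThetaTwo$-completeness result for Chamberlin--Courant mentioned above.

Finding an optimal committee is NP-hard for the nonconstant nonincreasing Thiele rules. For PAV this holds with ballots of size two and three supporters per candidate~\cite{AGGMMW15,SFL16}. Lassota and Sornat~\cite{LSo26} solve the optimization problem in polynomial time for two supporters, and Proposition~\ref{prop:easy} is a routine extension of their result. Voter-interval profiles are also tractable~\cite{ALSV26,MS26}; we do not consider them.

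Encoding oracle answers as the bits of an objective is due to Krentel~\cite{Kre88}. Our certificates are simultaneous Diophantine approximations, as in the weight compression of Frank and Tardos~\cite{FT87}, and we obtain them from a theorem of H{\aa}stad~\cite{Has88}. Replacing a variable by many well-connected copies goes back to Papadimitriou and Yannakakis~\cite{PY91}. Our isolation step combines Valiant--Vazirani hashing~\cite{VV86} with the listing of all witnesses when there are few~\cite{CH90}; Chen and Toda~\cite{CT91} used isolation for optimization with parallel NP queries. The question about maximum cliques goes back to Papadimitriou and Zachos~\cite{PZ83}, and Buhrman and Thierauf~\cite{BT96} showed that a positive answer cannot be proved by relativizing methods.

\section{Preliminaries}

Appendix~\ref{app:background} recalls the complexity notions that we use.

\begin{definition}
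An \emph{election} $\E$ consists of a set $C$ of $m\ge1$ candidates, ballots $B_1,\ldots,B_n\subseteq C$ with $n\ge1$, and a committee size $1\le k\le m$. Its \emph{size} is $N=m+n$. Voter $i$ is a \emph{supporter} of the candidates in $B_i$. The ballots are listed one by one in the input.
\end{definition}

\begin{definition}
A \emph{weight sequence} $w$ is a sequence of nonnegative rationals $w_j$, computable in time polynomial in $j$. For $W\subseteq C$, put
\[
 \score(W)=\sum_{i=1}^n\ \sum_{j=1}^{|B_i\cap W|}w_j .
\]
A \emph{committee} is a set of $k$ candidates, and $\Opt(\E)$ is the set of committees of largest score.
\end{definition}

\begin{definition}
A \emph{ballot bound} is a nondecreasing integer function $b$ with $1\le b(N)\le N$, computable in time polynomial in $N$. An election of size $N$ \emph{respects} $b$ if $|B_i|\le b(N)$ for all $i$. The pair $(w,b)$ is \emph{trivial} if $w_1=\cdots=w_{b(N)}$ for every $N$.
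\end{definition}

The bound $b(N)=N$ imposes no restriction. Throughout, $(w,b)$ is fixed, all input elections respect $b$, and constants may depend on $(w,b)$.

\begin{definition}
Given $\E$ and a candidate $c$, \SomeP asks whether $c$ lies in at least one member of $\Opt(\E)$, and \AllP asks whether it lies in each member. Given $\E$, \UniqueP asks whether $|\Opt(\E)|=1$. We put $\CountP(\E)=|\Opt(\E)|$.
\end{definition}

\begin{definition}
For $a\in\Z^d$, write $a\cdot w=\sum_{j\le d}a_jw_j$. Define
\[
 \V_d(M)=\{a\cdot w: a\in\Z^d,\ \|a\|_\infty\le M\},\qquad
 \rho(N)=\log_2|\V_{b(N)}(N)|.
\]
A language is in $\PNP{\rho}$ if, for some constant $c$, a polynomial-time machine with an NP oracle decides it with at most $\rho(|x|^c)$ queries on every sufficiently long input $x$.
\end{definition}

Scores lie in $\V_{b(N)}(N)$: the coefficient of $w_j$ is the number of voters with at least $j$ representatives. The function $\rho$ is nondecreasing. It is polynomially bounded, because the weights have polynomial bit length. We never need to compute it.

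A set $A$ of at least two reals has a $K$-fold sumset of size at least $K(|A|-1)+1\ge K|A|/2$. Hence, for nontrivial $(w,b)$, large $N$, and every integer $e\ge0$,
\begin{equation}\label{eq:absorb}
 \rho(2^{e+1}N)\ge\rho(N)+e .
\end{equation}
So $O(\log|x|)$ additional queries are absorbed by increasing $c$, and $\ThetaTwo\subseteq\PNP{\rho}\subseteq\DeltaTwo$. The class is $\ThetaTwo$ if $\rho(N)=O(\log N)$. It is $\DeltaTwo$ if $\rho(N)\ge N^{\Omega(1)}$.

A \emph{chain} in $\V_d(M)$ is a list $G=(g_1,\ldots,g_\ell)$ of vectors in $\{-M,\ldots,M\}^d$ whose values $\gamma_i=g_i\cdot w$ are positive and satisfy $\gamma_{i+1}\ge2\gamma_i$. Let $\lambda_d(M)$ be the largest length of a chain. It is bounded by a polynomial in $d$ and $\log M$. For $z=\sum_{i\le\ell}z_i2^{i-1}$ with bits $z_i$, put $G(z)=\sum_iz_ig_i$. Since $\gamma_i>\sum_{j<i}\gamma_j$,
\begin{equation}\label{eq:monotone}
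 z\mapsto G(z)\cdot w\quad\text{is strictly increasing on }\{0,\ldots,2^\ell-1\}.
\end{equation}

\begin{lemma}\label{lem:chains}
We have $\log_2|\V_d(M)|\le\lambda_d(2M)$ and $\lambda_d(M)\le\log_2|\V_d(M\lambda_d(M))|$.
\end{lemma}
\begin{proof}
The second inequality follows from \eqref{eq:monotone}. For the first, let $\gamma_1$ be the least positive element of $\V_d(2M)$, and let $\gamma_{i+1}$ be its least element that is at least $2\gamma_i$. Suppose this process gives $\ell$ elements, and put $\gamma_{\ell+1}=\infty$.

We claim that a set $X\subseteq\V_d(M)$ of diameter less than $\gamma_{i+1}$ has at most $2^i$ elements. Its diameter belongs to $\V_d(2M)$. For $i=0$, the diameter is therefore zero. For $i\ge1$, it is less than $2\gamma_i$, so cutting at the midpoint splits $X$ into two sets of diameter less than $\gamma_i$. The claim follows by induction, and $i=\ell$ gives the lemma.
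\end{proof}

Call $(w,b)$ \emph{explicit} if, for large $N$, one can compute in time polynomial in $N$ a chain of length at least $\rho(N)$ in some $\V_{b(M)}(M)$ with $N\le M\le N^{O(1)}$. The membership theorem does not need this property. It serves only to remove randomness from the uniqueness and counting reductions.

\begin{proposition}\label{prop:examples}
A nontrivial pair $(w,b)$ is explicit in each of the following cases.
\begin{enumerate}
\item The bound $b$ is bounded, or $w$ is eventually constant. Here $\rho(N)=O(\log N)$.
\item We have $w_1=1$, and the reduced numerator and denominator of $w_j$ are polynomially bounded in $j$. If $L_d$ is the least common denominator of $w_1,\ldots,w_d$, then for some constant $c$ and all large $N$,
\[
 \rho(N)\le\log_2L_{b(N)}+c\log_2N,\qquad \log_2L_{b(N)}+\log_2N\le\rho(N^c).
\]
\item We have $w_j=p^{j-1}$ for a rational $0<p<1$, and $b(N)\ge N^{\Omega(1)}$. Here $\rho(N)\ge N^{\Omega(1)}$.
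\end{enumerate}
\end{proposition}
\begin{proof}
In the first case, only finitely many different weights are usable. The multiples $2^iw_j$ of a positive weight, for $i=O(\log N)$, form the required chain.

In the second case, put $d=b(N)$ and $L=L_d$. Elements of $\V_d(N)$ are multiples of $1/L$ of magnitude $N^{O(1)}$, which gives the first bound. The weights generate the group $\frac1L\Z$. Given an integer $0\le z\le LN^{O(1)}$, the extended Euclidean algorithm thus finds $a\in\Z^d$ with $a\cdot w=z/L$. For $j\ge2$, reduce $a_j$ modulo the denominator of $w_j$, and compensate in $a_1$. All coefficients are then $N^{O(1)}$. This gives the second bound and the chain $1/L,2/L,4/L,\ldots$.

In the third case, fix $t$ with $p^t\le1/2$. Every $t$th weight, taken in reverse order, gives a chain of $\Omega(b(M))$ unit vectors. Hence $\rho(M)=\Omega(b(M))$, and the chain is longer than $\rho(N)$ when $M$ is a suitable power of $N$.
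\end{proof}

For PAV and for $w_j=1/(2j-1)$, Chebyshev's estimates give $\log L_d=\Theta(d)$. Together with Theorem~\ref{thm:membership}, the proposition therefore yields the table in the introduction.

\section{Complexity of Optimal Membership}

\begin{theorem}\label{thm:membership}
For every nontrivial pair $(w,b)$, \SomeP and \AllP are $\PNP{\rho}$-complete under polynomial-time many-one reductions. If $w$ is nonincreasing, hardness holds even when every candidate has exactly three supporters.
\end{theorem}

We first dispose of the cases that the theorem excludes.

\begin{proposition}\label{prop:easy}
The three decision problems are in $\Pclass$ if $(w,b)$ is trivial. They are also in $\Pclass$ if $w$ is nonincreasing and every candidate has at most two supporters.
\end{proposition}
\begin{proof}
The optimum is unique exactly when no candidate is in some but not all optimal committees. It thus suffices to maximize the score when one candidate is required or forbidden. For a trivial pair the score is additive over candidates, so sorting does this.

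In the second case, give every candidate exactly two supporters by adding voters whose weights are all zero. Represent a candidate by two adjacent nodes, one for each supporter. Give voter $i$ slots $(i,1),\ldots,(i,|B_i|)$, and join each candidate node belonging to $i$ to slot $(i,j)$ by an edge of that voter's $j$th weight. Add $2(m-k)$ nodes adjacent to all $2m$ slots. All other edge weights are zero.

In a perfect matching, exactly $k$ candidates have both nodes matched to slots, and the two nodes of any other candidate are matched to each other. Since the weights are nonincreasing, the heaviest matching for a given committee has that committee's score. Requiring or forbidding a candidate amounts to deleting edges. Now apply weighted matching~\cite{Edm65}.
\end{proof}

\begin{proposition}\label{prop:upper}
For nontrivial $(w,b)$, all three decision problems belong to $\PNP{\rho}$.
\end{proposition}

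Ordinary binary search spends one query per bit of the score, which can be far more than $\rho$. We show how to skip the superfluous bits.

Fix an election of size $N$ and put $d=b(N)$. Multiply $(w_1,\ldots,w_d)$ by a common denominator to obtain $\omega\in\Z^d$. Every scaled score is an integer $a\cdot\omega$ with $\|a\|_2\le N^2$. It lies in $[0,2^S)$ for a polynomially bounded $S\ge1$.

For $1\le s\le S$, an \emph{$s$-grid} is a rational $\theta\ge2^{s+1}$ together with a vector $\zeta\in\Z^d$ such that
\[
 \|\omega-\theta\zeta\|_2\le2^{s-3}/N^2 .
\]
This condition can be checked in polynomial time. It implies that every scaled score is within $2^{s-3}$ of $\theta\Z$.

We use H{\aa}stad's theorem~\cite{Has88}: for a full-rank lattice $\Lambda\subset\mathbb R^r$ and a point $\tau\notin\Lambda$, there is a nonzero vector $u$ in the dual lattice with
\begin{equation}\label{eq:hastad}
 \dist(u\cdot\tau,\Z)\ge\frac{\|u\|_2\,\dist(\tau,\Lambda)}{6r^2+1}.
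\end{equation}

\begin{lemma}\label{lem:grids}
There is a constant $c$ such that, for large $N$, an $s$-grid of bit length at most $N^c$ exists for all but at most $\rho(N^c)$ values of $s\in\{1,\ldots,S\}$.
\end{lemma}
\begin{proof}
Put $H=6(d+1)^2+1$, $M=8N^2H^2(2S+1)$, and $R_s=2^sH$. Call $s$ \emph{occupied} if the open interval
\[
 J_s=\bigl(2sR_s,\ (2s+2)R_s\bigr)
\]
contains $a\cdot\omega$ for some $a\in\Z^d$ with $\|a\|_\infty\le M$. If $s<s'$, every element of $J_{s'}$ exceeds twice every element of $J_s$. Occupied indices therefore give a chain. By Lemma~\ref{lem:chains}, there are at most $\lambda_d(M)\le\rho(N^{O(1)})$ of them.

Let $s$ be unoccupied. Write $R=R_s$ and $Q=M\|\omega\|_1+(2s+2)R$, and consider
\[
 \Lambda=\Bigl\{\Bigl(\frac aM,\ \frac{a\cdot\omega+zQ}{R}\Bigr):a\in\Z^d,\ z\in\Z\Bigr\},
 \qquad \tau=(0,\ldots,0,2s+1).
\]
A lattice point at distance less than one from $\tau$ would have $\|a\|_\infty<M$ and $a\cdot\omega+zQ\in J_s$. This forces $|zQ|<Q$, so $z=0$ and $s$ is occupied. Hence $\dist(\tau,\Lambda)\ge1$.

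The dual vectors of $\Lambda$ are $u=(M(\zeta-\mu\omega),\mu R)$ with $\zeta\in\Z^d$ and $\mu\in\frac1Q\Z$. By \eqref{eq:hastad}, some nonzero such vector satisfies
\[
 \|u\|_2\le H\min\bigl\{\tfrac12,\ (2s+1)R|\mu|\bigr\}.
\]
In particular $\mu\ne0$, and we may assume $\mu>0$. Put $\theta=1/\mu$. The first bound gives $\mu R\le H/2$, so $\theta\ge2^{s+1}$. The second gives
\[
 \|\theta\zeta-\omega\|_2\le\frac{H(2s+1)R}{M}\le\frac{2^{s-3}}{N^2}.
\]
Finally, $\mu\in\frac1Q\Z\cap(0,1)$ and $\|\zeta\|_2\le\|\omega\|_2+H$, so the grid has polynomial bit length.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
A \emph{guide} supplies an $s$-grid of length at most $N^c$ for some of the indices $s$. Its \emph{cost} is the number of remaining indices. A guide assigns a binary \emph{code} to each scaled score $x$, as follows. Start with the interval $[0,2^S)$. For $s=S,\ldots,1$, replace the current half-open interval $I\ni x$ of length $2^s$ by one of length $2^{s-1}$:
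\begin{enumerate}
\item If no $s$-grid is supplied, pass to the half of $I$ containing $x$. Write $0$ for the lower half and $1$ for the upper half.
\item Otherwise, exactly one multiple $j\theta$ is within $2^{s-3}$ of $I$, because $2^s+2^{s-2}<\theta$. Pass to $[j\theta-2^{s-2},j\theta+2^{s-2})$, which contains every score in $I$, and write nothing.
\end{enumerate}
The last interval contains only one integer. Two different scores must therefore separate at some step, necessarily of the first kind, and the larger score receives the bit $1$ there. Thus, for each guide, the code is a strictly increasing function of the score. It is computable in polynomial time, and its length is the cost.

Using $O(\log N)$ NP queries, find the least cost $\ell$ of a guide. Lemma~\ref{lem:grids} gives $\ell\le\rho(N^c)$. Using $\ell$ more queries, find the largest code $z^*$ over all committees and all guides of cost $\ell$. A committee with code $z^*$ under such a guide is optimal, since a better committee would have a larger code under the same guide. Conversely, all optimal committees have code $z^*$ under a guide that attains $z^*$.

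Given $\ell$ and $z^*$, optimality therefore has a polynomial certificate. One last query asks for an optimal committee containing $c$, an optimal committee omitting $c$, or two different optimal committees. By \eqref{eq:absorb}, the total number of queries is $\rho(N^{O(1)})$.
\end{proof}

\subsection{Reduction from Oracle Computations}

From now on, $(w,b)$ is nontrivial and $N$ is sufficiently large. A \emph{program} of width $d$ is a Boolean circuit that maps an input $y$ to a feasibility bit and a vector $a(y)\in\{-M,\ldots,M\}^d$. The bound $M$ is given in unary, and at least one input must be feasible. The next theorem also underlies the uniqueness and counting reductions.

\begin{theorem}\label{thm:compiler}
Given $N$ in unary and a program of width $d=b(N)$, one can construct in polynomial time an election $\E$ respecting $b$ with the following properties.
\begin{enumerate}
\item There is a bijection $y\mapsto W_y$ from the feasible inputs maximizing $a(y)\cdot w$ onto $\Opt(\E)$.
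\item For each gate, a known candidate lies in $W_y$ exactly when that gate is true on $y$.
\item If $w$ is nonincreasing, every candidate has exactly three supporters.
\end{enumerate}
\end{theorem}

Pad the circuit to at least $N$ gates. The elections below then have size at least $N$, so it suffices to keep ballots to at most $d$ candidates. The first step replaces the circuit by penalties on pairs of literals. We identify a literal with its truth value in $\{0,1\}$, and write $[\,\cdot\,]$ for an indicator.

\begin{lemma}\label{lem:pairs}
Let $\alpha>0$ and $\beta_1,\ldots,\beta_d\ge0$ be rationals with $0<\max_q\beta_q\le K\alpha$, where the integer $K$ is given in unary. From a program of width $d$, one can compute in polynomial time a multiset $\mathcal P$ of pairs of literals on different variables, and a multiset $\mathcal R$ of pairs of a literal and an index, such that the maximizers of
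\[
 \Psi(x)=-\alpha\sum_{(\sigma,\sigma')\in\mathcal P}[\sigma=\sigma']+\sum_{(\sigma,q)\in\mathcal R}\beta_q\,\sigma
\]
correspond bijectively to the feasible inputs maximizing $a(y)\cdot\beta$. The value of each gate is a literal of the corresponding assignment.
\end{lemma}
\begin{proof}
For each $q$, add $2M$ gates of which exactly $a_q(y)+M$ are true, and put each of them into $\mathcal R$ with index $q$. On any assignment, these rewards total between $0$ and $2Md\beta^*$, where $\beta^*=\max_q\beta_q$.

Write the circuit with conjunctions of literals. Take a variable for each input and each conjunction, and a reference variable $x_0$. For a gate $z=\sigma\wedge\sigma'$, form the triples
\[
 (\sigma,\neg z,x_0),\qquad(\sigma',\neg z,x_0),\qquad(\sigma,\sigma',\neg z).
\]
Call a triple \emph{violated} if its three values agree. When $x_0=0$, none of these triples is violated exactly when the gate is computed correctly. Add the triple $(o,x_0,x_0)$ for the feasibility bit $o$. Assignments with $x_0=0$ and no violated triple now correspond bijectively to feasible inputs.

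A triple contains three equal pairs if it is violated, and one otherwise. Put $T=2MdK+1$ copies of each pair of each triple into $\mathcal P$. Discard pairs on a single variable, whose contribution is constant. Put $T$ copies of $(\neg x_0,q^*)$ into $\mathcal R$, where $\beta_{q^*}=\beta^*$. A violated triple costs $2T\alpha$, and $x_0=1$ costs $T\beta^*$. Both amounts exceed $2Md\beta^*$, so every maximizer encodes a feasible input $y$. On these assignments, $\Psi=\const+a(y)\cdot\beta$.
\end{proof}

We give two realizations of $\Psi$. The first works for all weights and places no limit on supporters.

\begin{proof}[Proof of Theorem~\ref{thm:compiler} for general weights]
Let $w^*=\max_{j\le d}w_j$. Choose $r<d$ to maximize $\alpha=|w_{r+1}-w_r|$, and put $\delta=w_{r+1}-w_r$. By nontriviality, $\alpha$ is at least a positive constant. Since $w^*\le w_1+d\alpha$, we have $w^*\le K\alpha$ with $K=O(d)$. Apply Lemma~\ref{lem:pairs} with $\beta=(w_1,\ldots,w_d)$, and let $s$ be the number of variables.

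The candidates are the $2s$ literals and a set $D$ of $d$ further candidates, and $k=s+d$. Let $D_j$ consist of the first $j$ members of $D$. The \emph{pair ballot} for two literals $\sigma,\sigma'$ is $D_{r-1}\cup\{\sigma,\sigma'\}$. If $D\subseteq W$, it contributes
\[
 \const+w_r\bigl([\sigma\in W]+[\sigma'\in W]\bigr)+\delta\,[\sigma,\sigma'\in W].
\]
There are three groups of voters. Each voter contributes between $0$ and $dw^*$.

\emph{Objective voters.} For $(\sigma,q)\in\mathcal R$, add the ballot $D_{q-1}\cup\{\sigma\}$. For $(\sigma,\sigma')\in\mathcal P$, add pair ballots for $\{\sigma,\sigma'\}$ and $\{\neg\sigma,\neg\sigma'\}$ if $\delta<0$, and for $\{\sigma,\neg\sigma'\}$ and $\{\neg\sigma,\sigma'\}$ if $\delta>0$. If $W$ consists of $D$ and the true literals of an assignment $x$, these $n_1$ voters contribute $\const+\Psi(x)$.

\emph{Consistency voters.} Take the pair ballots of all complementary pairs of literals if $\delta<0$, and of all other pairs if $\delta>0$. Every literal occurs equally often in them. A committee containing $D$ has exactly $s$ literals, so it receives a constant minus $\alpha$ for each complementary pair that it contains. Use $n_1dK+1$ copies of each ballot, giving $n_2$ voters. Among committees containing $D$, the best ones then contain exactly one literal per variable.

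\emph{Forcing voters.} Let $w_j=w^*$ with $j\le d$. For each member of $D$, choose a $j$-element subset of $D$ containing it, and add $(n_1+n_2)d+1$ copies of this ballot. Omitting a member of $D$ loses at least $w^*$ on each of its copies, which outweighs the other two groups.

Every optimal committee thus consists of $D$ and an assignment, and these committees are ordered by $\Psi$.
\end{proof}

With three supporters, ballots can no longer be repeated to force a choice. We instead charge a price for each elected candidate and drop the size constraint. The price turns a voter with two undecided candidates into an edge of a maximum-cut instance. The penalty for an uncut edge is half the difference of two consecutive weights, and this may be tiny. We therefore use two kinds of edges.

\begin{proof}[Proof of Theorem~\ref{thm:compiler} for nonincreasing weights]
Call an index \emph{usable} if it is at most $b(N')$ for some $N'$. Call $r$ a \emph{drop} if $r+1$ is usable and $w_r>w_{r+1}$. We choose drops $r\le t$, depending only on $(w,b)$, and write
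\[
 \pi=\frac{w_r+w_{r+1}}2,\quad \eta=\frac{w_r-w_{r+1}}2,\qquad
 \pi'=\frac{w_t+w_{t+1}}2,\quad \eta'=\frac{w_t-w_{t+1}}2.
\]
If there are finitely many drops, let $r=t$ be the last one. Otherwise, let $r$ be the first, and choose $t$ with $w_t-\lim_jw_j\le\eta$. In both cases,
\begin{equation}\label{eq:window}
 \eta'\le\eta,\qquad |w_q-\pi'|\le\eta\quad\text{for every usable }q\ge t.
\end{equation}
Since $N$ is large, $d\ge t+1$.

Put $\alpha=2\eta'$, and let $\beta_q=w_t-w_q$ for $q\ge t$ and $\beta_q=0$ for $q<t$. Then $\beta_{t+1}=\alpha$ and $\max_q\beta_q=O(\alpha)$. Fix a positive integer $\kappa$ such that $c_j=\kappa w_j/\alpha$ is an integer for all $j\le t$. We have
\[
 \kappa w_j=c_j\beta_{t+1}\quad(j\le t),\qquad
 \kappa w_j=c_t\beta_{t+1}-\kappa\beta_j\quad(j>t).
\]
The circuit can therefore output a vector $a'(y)$ with entries $O(dM)$ and $a'(y)\cdot\beta=\kappa\,a(y)\cdot w$. Apply Lemma~\ref{lem:pairs} to this program. Delete all rewards with $q<t$, and add a reward $(x_i,t)$ for every variable. Neither change affects $\Psi$.

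\emph{The graph.} Every vertex is labelled by a literal, and edges are \emph{strong} or \emph{weak}. We begin with vertices called \emph{ports}. For each $(\sigma,\sigma')\in\mathcal P$, create ports labelled $\sigma,\sigma'$ joined by a weak edge, and ports labelled $\neg\sigma,\neg\sigma'$ joined by a weak edge. For each $(\sigma,q)\in\mathcal R$, create a port labelled $\sigma$ with \emph{level} $t$, and a port labelled $\neg\sigma$ with level $q$.

A variable $x_i$ now has $h\ge1$ ports labelled $x_i$ and equally many labelled $\neg x_i$. Let $K_0=\lceil\eta/\eta'\rceil$. Put each of these $2h$ ports on its own cycle of strong edges. The cycle has length $2K_0(2h-1)+2$, and its labels alternate between $x_i$ and $\neg x_i$. Join any two of the $2h$ cycles by $2K_0$ weak edges between oppositely labelled vertices, using $K_0$ vertices of each label from each cycle. Use no port, and use no vertex twice. Each cycle retains one unused vertex besides its port, with the opposite label. Match these vertices by $h$ weak edges between opposite labels. The $2h$ cycles and the weak edges just added form the \emph{gadget} of $x_i$. Every vertex has two strong edges and, in addition, either one weak edge or a level.

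\emph{The election.} The candidates are the vertices and some \emph{fillers}. Each strong edge gives a voter approving its endpoints and $r-1$ new fillers. Each weak edge gives a voter approving its endpoints and $t-1$ new fillers. Each port of level $q$ gives a voter approving that port and $q-1$ new fillers. Each filler has two further supporters who approve only it. All ballots have size at most $d$, and every candidate has exactly three supporters. Let $k$ be the number of fillers plus half the number of vertices. For an assignment $x$, let $W_x$ consist of the fillers and the vertices with true labels. Then $|W_x|=k$.

\emph{The optimal committees.} Over all sets $W$ of candidates, of any size, maximize
\[
 F(W)=\score(W)-(2\pi+\pi')|W|.
\]
By \eqref{eq:window}, adding a filler increases $F$ by at least
\[
 2(w_1-\pi)+(w_d-\pi')\ge2\eta-\eta>0.
\]
So every maximizer contains all fillers. For such a set, charge the price of each elected vertex to its supporters: $\pi$ to each strong edge and $\pi'$ to the third supporter. On a strong edge, the first elected endpoint has net value $w_r-\pi=\eta$, and the second has net value $w_{r+1}-\pi=-\eta$. The same holds for weak edges with $\eta'$. Call an edge \emph{uncut} if both or neither of its endpoints are elected. Then
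\begin{equation}\label{eq:cut}
 F(W)=\const-\eta\,\#\{\text{uncut strong edges}\}-\eta'\,\#\{\text{uncut weak edges}\}
 +\sum_{\substack{\text{elected ports}\\\text{with a level }q}}(w_q-\pi').
\end{equation}

Consider one gadget. A cycle with no uncut edge represents a truth value of its variable. Let $A\ge B$ be the numbers of cycles representing the two values, and let $Z$ be the number of other cycles. Each of the latter has at least two uncut edges, because its length is even. Between two cycles representing different values, at least $2K_0$ weak edges are uncut. The edges of the gadget therefore lose at least
\[
 2\eta Z+2K_0\eta'AB\ge2\eta(Z+B).
\]
Reset the whole gadget to a value represented by $A$ cycles. This removes the loss and changes at most $Z+B$ ports. By \eqref{eq:window}, each changed port alters the other terms of \eqref{eq:cut} by at most $\eta$. Hence $F$ increases strictly unless $Z=B=0$, and every maximizer of $F$ has the form $W_x$.

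In $W_x$, a pair of $\mathcal P$ contributes $-2\eta'[\sigma=\sigma']$, and a reward contributes
\[
 (w_t-\pi')\sigma+(w_q-\pi')(1-\sigma)=\const+\beta_q\sigma .
\]
Thus $F(W_x)=\const+\Psi(x)$. All maximizers of $F$ have size $k$, and on sets of size $k$ the function $F$ differs from the score by a constant. The maximizers of $F$ are therefore exactly the optimal committees. Any vertex labelled by a gate's literal records that gate.
\end{proof}

It remains to convert a binary objective into a combination of weights. A \emph{witness family} assigns to each string $x$ and integer $\ell\ge0$ a nonempty set $Y_{x,\ell}\subseteq\bits{p(|x|)}$, for a fixed polynomial $p$, and an objective $v_{x,\ell}\colon Y_{x,\ell}\to\{0,\ldots,2^\ell-1\}$. Both must be computable in time polynomial in $|x|+\ell$. The index $\ell$ is needed because the reduction may not know how many bits the weights can express.

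\begin{lemma}\label{lem:transfer}
Fix a witness family and a constant $c$. From a long enough $x$, one can construct in polynomial time an election as in Theorem~\ref{thm:compiler} whose optimal committees correspond bijectively to
\[
 \mathcal G\times\argmax v_{x,\ell}.
\]
Here $\mathcal G$ is a nonempty set, and $\ell\ge\rho(|x|^c)$ depends only on $|x|$. Any fixed polynomial-time predicate of $x$, $\ell$, and the witness can be recorded by a candidate. If $(w,b)$ is explicit, we can ensure $|\mathcal G|=1$.
\end{lemma}
\begin{proof}
Put $N=|x|^c$ and $d=b(N)$. Let $\bar\lambda$ be a polynomial upper bound on $\lambda_d(2N)$, and let $w_j$ be the largest of $w_1,\ldots,w_d$. A feasible input of our program consists of a chain $G$ in $\V_d(2N)$, of any length $\ell\le\bar\lambda$, and a witness $y\in Y_{x,\ell}$. Unused input bits must be zero. With $e_j$ the $j$th unit vector, the output is
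\begin{equation}\label{eq:program}
 a(G,y)=T\ell\,e_j+G\bigl(v_{x,\ell}(y)\bigr),\qquad T=2Nd\bar\lambda+1.
\end{equation}
The second summand has value in $[0,Tw_j)$. Every optimal input therefore uses a longest chain, and its length $\ell=\lambda_d(2N)$ is at least $\rho(N)$ by Lemma~\ref{lem:chains}.

For any fixed chain, \eqref{eq:monotone} shows that the best witnesses are exactly the maximizers of $v_{x,\ell}$. Let $v^*$ be their common value, and let $\mathcal G$ be the set of longest chains maximizing $G(v^*)\cdot w$. The optimal inputs are then $\mathcal G\times\argmax v_{x,\ell}$. Add a gate for the predicate and apply Theorem~\ref{thm:compiler}. In the explicit case, compute one chain and fix it in the circuit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:membership}]
Proposition~\ref{prop:upper} gives the upper bound. Let $L\in\PNP{\rho}$ be decided with at most $\rho(|x|^c)$ queries by a machine that runs in polynomial time on every sequence of answers.

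We use Krentel's encoding~\cite{Kre88}. A witness in $Y_{x,\ell}$ lists proposed answers $z_1,z_2,\ldots$ and an NP certificate for each answer $1$. It is checked by simulating the machine with these answers. If the machine attempts more than $\ell$ queries, the simulation stops and counts as rejecting. Unused answers and certificates must be zero. The all-zero witness is feasible. The objective is $\sum_{i\le\ell}z_i2^{\ell-i}$.

Suppose $\ell\ge\rho(|x|^c)$. The true answers are then feasible. A sequence of larger value would first differ from them by answering $1$ to a query that is false or is never asked, so it is infeasible. Hence the simulation of every optimal witness accepts if $x\in L$, and rejects otherwise.

Apply Lemma~\ref{lem:transfer}, recording acceptance by a candidate. This candidate is in all optimal committees if $x\in L$, and in none otherwise. Both membership problems are therefore hard.
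\end{proof}

\section{Complexity of Uniqueness}

\begin{theorem}\label{thm:unique}
Let $(w,b)$ be nontrivial. Then \UniqueP belongs to $\PNP{\rho}$, and the following hold.
\begin{enumerate}
\item It is $\PNP{\rho}$-hard under randomized many-one reductions with one-sided error at most $2^{-|x|-1}$, and under nonuniform many-one reductions.
\item If $(w,b)$ is explicit and $\rho(N)\ge N^{\Omega(1)}$, it is $\DeltaTwo$-complete under deterministic many-one reductions, even with at most two optimal committees.
\item If $b$ is bounded or $w$ is eventually constant, it is equivalent to \UClique under deterministic many-one reductions.
\end{enumerate}
For nonincreasing $w$, all statements hold with exactly three supporters per candidate.
\end{theorem}

The membership reduction may have many optima, because neither the chain nor the certificates are unique. Ordering them lexicographically would cost too many bits. The next lemma costs only logarithmically many.

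\begin{lemma}\label{lem:isolate}
Let a nonempty set $Y\subseteq\bits p$ and an objective $v\colon Y\to\{0,\ldots,2^\ell-1\}$ be given by circuits, and let $t\ge1$ be given in unary. In randomized polynomial time, one can construct circuits for a nonempty set $Y'$ of lists of elements of $Y$ and an objective $v'<2^{\ell+e}$ on $Y'$, where $e=O(\log(2pt))$ depends only on $p$ and $t$. The first entry of every maximizer of $v'$ maximizes $v$. With probability at least $1-2^{-t}$, the maximizer of $v'$ is unique.
\end{lemma}
\begin{proof}
Let $\kappa\in\{t+3,t+4\}$ be even, and put $K=32\kappa$. Choose a $\kappa$-wise independent hash function from $\bits p$ to $\bits p$. The \emph{height} of a string is the number of leading zeros in its hash value. Let $Y'$ consist of the strictly increasing lists of between $1$ and $K$ elements of $Y$ that share their objective value and their height. The binary digits of $v'$ are those of the objective value, then the height, then the length of the list, each in a field of fixed width.

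Let $X=\argmax v$. A maximizer of $v'$ lists elements of $X$ of greatest height. It is unique if there are at most $K$ of these, since it must then list them all. This is automatic if $|X|\le K$. Otherwise, choose $j$ with $8\kappa<\mu\le16\kappa$, where $\mu=2^{-j}|X|$. Let $Z$ count the elements of $X$ of height at least $j$.

Bellare and Rompel~\cite{BR94} proved that, for even $\kappa\ge4$, a sum of $\kappa$-wise independent $[0,1]$-valued variables with mean $\mu$ deviates from $\mu$ by at least $A$ with probability at most $8((\kappa\mu+\kappa^2)/A^2)^{\kappa/2}$. Hence
\[
 \Pr\bigl[|Z-\mu|\ge\mu\bigr]\le8(9/64)^{\kappa/2}\le2^{-t}.
\]
Outside this event, $0<Z<K$, so fewer than $K$ elements of $X$ have the greatest height.
\end{proof}

\begin{corollary}\label{cor:transfer}
For every nontrivial pair, Lemma~\ref{lem:transfer} has a randomized version in which $|\mathcal G|=1$ with probability at least $1-2^{-|x|-2}$. Its other conclusions hold for all random choices, and $\ell$ does not depend on these choices.
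\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:isolate} to the chains in $\V_d(2N)$, with length as the objective and $t=|x|+2$. The resulting objective $v'$ is polynomially bounded. Let the program read a list in $Y'$ and use its first entry as $G$. In \eqref{eq:program}, replace $T\ell$ by $Tv'$. An optimal input now uses a maximizer of $v'$, and hence a longest chain. The set $\mathcal G$ becomes a nonempty set of maximizers of $v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The upper bound is Proposition~\ref{prop:upper}. Take $L\in\PNP{\rho}$, with the constant $c$ and the witness family from the proof of Theorem~\ref{thm:membership}.

For the first statement, apply Lemma~\ref{lem:isolate} with $t=|x|+2$, so that $e=O(\log|x|)$. Define a new family whose member of index $\ell\ge e$ is obtained from $(Y_{x,\ell-e},v_{x,\ell-e})$ by that lemma. One hash function serves all $\ell$ and is fixed in the circuit. For $\ell<e$, use a single dummy witness. Append to each list a bit that does not affect the objective. This bit must be zero if the first entry of the list accepts, and is free otherwise.

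By \eqref{eq:absorb}, there is $c'$ with $\rho(|x|^{c'})\ge\rho(|x|^c)+e$. Apply Corollary~\ref{cor:transfer} with $c'$. If $x\notin L$, the free bit always gives at least two optimal committees. If $x\in L$, there is exactly one unless one of the two isolations fails, which has probability at most $2^{-|x|-1}$. By a union bound, one choice of random bits works for all inputs of a given length. This gives the nonuniform reduction.

For the second statement, isolate deterministically by appending the whole witness to the objective as its lowest digits. This costs $e=p(|x|)$ bits, which the polynomial growth of $\rho$ absorbs. Append the extra bit as before and use the explicit case of Lemma~\ref{lem:transfer}. There is one optimal committee if $x\in L$, and there are two otherwise.

For the third statement, reduce from \UClique by applying Theorem~\ref{thm:compiler} to the program whose feasible inputs are the cliques and whose value is the clique size times a fixed positive weight. Conversely, the scaled scores are integers bounded by a polynomial $M$. Take a circuit that tests whether its input is a committee and outputs the scaled score in unary on $M$ gates. We use the consistency graph of~\cite{FGLSS96}. Form a constraint for each gate, one requiring feasibility, and a vacuous one for each input. Create $M+1$ vertices for each satisfying local assignment of each constraint. Create one vertex for each unary output, carrying the assignment that makes this output true. Join two vertices when their assignments are consistent.

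Leaving out a constraint loses more than all $M$ output vertices can supply. A maximum clique thus determines a full computation on a committee and contains all vertices consistent with it. Its size is a constant plus the scaled score. Maximum cliques therefore correspond bijectively to optimal committees.
\end{proof}

\section{Complexity of Counting Optimal Committees}

Let $\SharpOptP[\rho]$ consist of the functions in $\SharpOptP$ that have a representation whose objective is less than $2^{\rho(|x|^c)}$, for some constant $c$ and all long $x$. Since every election has an optimal committee, the value zero cannot be preserved. All other values can.

\begin{theorem}\label{thm:count}
Let $(w,b)$ be nontrivial and $f\in\SharpOptP[\rho]$. In randomized polynomial time, one can construct an election $\E_x$ such that, with probability at least $1-2^{-|x|}$,
\[
 \CountP(\E_x)=\max\{f(x),1\}.
\]
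The construction is deterministic if $(w,b)$ is explicit, and uses exactly three supporters per candidate if $w$ is nonincreasing. In the cases of Proposition~\ref{prop:examples}, $\CountP$ itself belongs to $\SharpOptP[\rho]$.
\end{theorem}
\begin{proof}
Let $f$ have feasible set $Y_x$ and objective $v<2^{\rho(|x|^c)}$. Let $Y_{x,\ell}$ contain a new witness of value zero, and each $y\in Y_x$ with $v(x,y)+1<2^\ell$, with value $v(x,y)+1$. For $\ell\ge\rho(|x|^c)+1$, no element of $Y_x$ is omitted, so there are exactly $\max\{f(x),1\}$ optimal witnesses. By \eqref{eq:absorb}, a larger exponent in Lemma~\ref{lem:transfer} or Corollary~\ref{cor:transfer} supplies such an $\ell$.

For the last statement, take the committees as witnesses and the score, scaled by the least common denominator, as the objective. By Proposition~\ref{prop:examples}, it has at most $\rho(N^{O(1)})$ bits.
\end{proof}

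For PAV with ballot sizes from $2$ to $O(\log N)$, this identifies the class $\SharpOptP[\log n]$ of Hermann and Pichler~\cite{HP09}. For ballot size $N^\varepsilon$, it identifies all of $\SharpOptP$. The latter class is closed under adding one~\cite[Section~5]{Ai26}, so Ai's identity $\CountP(\E_x)=f(x)+1$ can also be achieved with three supporters. Metric reductions do not distinguish these cases, as the first part of the next corollary shows.

\begin{corollary}
For every nontrivial pair, $\CountP$ is $\SharpOptP$-complete under metric reductions. It is not in $\SharpP$ unless $\coNP\subseteq\NP/\mathrm{poly}$. For nonincreasing $w$, both statements hold with three supporters per candidate, whereas with at most two supporters $\CountP\in\SharpP$.
\end{corollary}
\begin{proof}
The scaled score witnesses membership in $\SharpOptP$. This class is contained in $\SharpP^{\NP}$, and Toda and Watanabe~\cite{TW92} proved that every function in $\SharpP^{\mathrm{PH}}$ can be computed in polynomial time with one query to a $\SharpP$ function $g$. Apply Theorem~\ref{thm:compiler} to a program with output zero whose feasible inputs are the witnesses of $g$ and one more string. The election has $g(x)+1$ optimal committees, which proves hardness.

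If $\CountP\in\SharpP$, then two accepting paths certify that the optimum is not unique, as observed in~\cite{Ai26}. The nonuniform reduction from satisfiability in Theorem~\ref{thm:unique} then puts unsatisfiability in $\NP/\mathrm{poly}$. With two supporters, the optimal score is computable in polynomial time, so one can guess a committee and test its optimality.
\end{proof}

\section{Conclusion}

The complexity of candidate membership under a Thiele rule is determined by one quantity, the number of values of small integer combinations of its usable weights. For PAV, longer ballots move the problem from $\ThetaTwo$ to $\DeltaTwo$, with the number of queries growing in proportion to the ballot size. For nonincreasing weights, limiting the number of supporters has no effect until the limit reaches two.

Two points remain open. First, the uniqueness reduction is randomized or nonuniform outside the second case of Theorem~\ref{thm:unique}, and the count-preserving reduction is randomized for pairs that are not explicit. For bounded ballots, derandomizing the uniqueness reduction is exactly the maximum-clique question of Papadimitriou and Zachos. Second, for weights that are not nonincreasing, our classification places no limit on supporters, and we have not determined the smallest number that gives hardness.

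\begin{thebibliography}{99}
\small
\bibitem{Ai26} Y.~Ai. The complexity of membership, uniqueness, and counting for optimal proportional approval voting committees. arXiv preprint, September 2026.
\bibitem{ALSV26} D.~Avramidis, A.~Lassota, U.~Schmidt-Kraepelin, and A.~Vetta. Computing Thiele rules on interval elections and their generalizations. arXiv:2605.03067, 2026.
\bibitem{AGGMMW15} H.~Aziz, S.~Gaspers, J.~Gudmundsson, S.~Mackenzie, N.~Mattei, and T.~Walsh. Computational aspects of multi-winner approval voting. In \emph{AAMAS}, 2015.
\bibitem{BR94} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. In \emph{FOCS}, 1994.
\bibitem{BT96} H.~Buhrman and T.~Thierauf. The complexity of generating and checking proofs of membership. In \emph{STACS}, 1996.
\bibitem{CH90} J.-Y.~Cai and L.~Hemachandra. On the power of parity polynomial time. \emph{Mathematical Systems Theory}, 23, 1990.
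\bibitem{CT91} Z.-Z.~Chen and S.~Toda. On the complexity of computing optimal solutions. \emph{International Journal of Foundations of Computer Science}, 2, 1991.
\bibitem{Edm65} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{Journal of Research of the National Bureau of Standards B}, 69, 1965.
\bibitem{FGLSS96} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{Journal of the ACM}, 43, 1996.
\bibitem{FT87} A.~Frank and \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7, 1987.
\bibitem{Has88} J.~H{\aa}stad. Dual vectors and lower bounds for the nearest lattice point problem. \emph{Combinatorica}, 8, 1988.
\bibitem{HP09} M.~Hermann and R.~Pichler. Complexity of counting the optimal solutions. \emph{Theoretical Computer Science}, 410, 2009.
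\bibitem{JF23} {\L}.~Janeczko and P.~Faliszewski. Ties in multiwinner approval voting. In \emph{IJCAI}, 2023.
\bibitem{Kre88} M.~Krentel. The complexity of optimization problems. \emph{Journal of Computer and System Sciences}, 36, 1988.
\bibitem{LS23} M.~Lackner and P.~Skowron. \emph{Multi-Winner Voting with Approval Preferences}. Springer, 2023.
\bibitem{LSo26} A.~Lassota and K.~Sornat. Algorithms for structured elections under Thiele voting rules. In \emph{AAAI}, 2026. arXiv:2607.28575.
\bibitem{MS26} P.~Manurangsi and K.~Sornat. Polynomial-time algorithm for Thiele voting rules with voter interval preferences. arXiv:2604.05953, 2026.
\bibitem{PY91} C.~Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{Journal of Computer and System Sciences}, 43, 1991.
\bibitem{PZ83} C.~Papadimitriou and S.~Zachos. Two remarks on the power of counting. In \emph{6th GI Conference on Theoretical Computer Science}, 1983.
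\bibitem{SFL16} P.~Skowron, P.~Faliszewski, and J.~Lang. Finding a collective set of items: From proportional multirepresentation to group recommendation. \emph{Artificial Intelligence}, 241, 2016.
\bibitem{SDM20} C.~Sonar, P.~Dey, and N.~Misra. On the complexity of winner verification and candidate winner for multiwinner voting rules. In \emph{IJCAI}, 2020.
\bibitem{TW92} S.~Toda and O.~Watanabe. Polynomial-time 1-Turing reductions from \#PH to \#P. \emph{Theoretical Computer Science}, 100, 1992.
\bibitem{VV86} L.~Valiant and V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoretical Computer Science}, 47, 1986.
\bibitem{Yang23} Y.~Yang. Complexity of manipulating and controlling approval-based multiwinner voting. arXiv preprint, 2023.
\end{thebibliography}

\appendix
\section{Complexity Background}\label{app:background}

The class $\DeltaTwo$ is deterministic polynomial time with an NP oracle. Limiting the machine to $O(q(n))$ adaptive queries on inputs of length $n$ gives $\Pclass^{\NP[O(q(n))]}$, and $q(n)=\log n$ gives $\ThetaTwo$. In the definition of $\PNP{\rho}$, the query bound concerns the computation with correct oracle answers. The class is closed under complement and, because $\rho$ is nondecreasing, under polynomial-time many-one reductions. Our reductions treat the finitely many short inputs by table lookup.

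A randomized many-one reduction with one-sided error $\varepsilon$ runs in polynomial time. It maps every no-instance to a no-instance, and maps each yes-instance to a yes-instance with probability at least $1-\varepsilon$. A nonuniform many-one reduction makes no error and is computed by a family of polynomial-size circuits. \UClique asks whether a given graph has exactly one clique of maximum size.

A function $f$ is in $\SharpOptP$~\cite{HP09} if there are polynomial-time decidable sets $Y_x\subseteq\bits{p(|x|)}$, for a polynomial $p$, and a polynomial-time objective $v(x,y)$ with nonnegative integer values, such that $f(x)$ is the number of maximizers of $v(x,\cdot)$ on $Y_x$. This number is zero when $Y_x$ is empty. A constant objective gives $\SharpP$, and an objective with $O(\log|x|)$ bits gives $\SharpOptP[\log n]$. An NP oracle can test whether a witness is optimal, so $\SharpOptP\subseteq\SharpP^{\NP}$. A metric reduction from $f$ to $g$ computes $f(x)$ in polynomial time from $x$ and a single value of $g$.

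\end{document}
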